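\documentclass[prl,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\title{Seventh-order topological properties characterize the fitness model of trade networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fitness model, with the gross domestic product as hidden variable, reproduces the World Trade Web up to three-vertex correlations. Agreement at that order does not imply that a network follows the model. Here we prove that the order needed to establish this in a dense network is exactly seven. One nonnegative, parameter-free statistic on seven vertices vanishes precisely on fitness models and their limits. When it is small and the degrees match the fitness values, the properties of every order match as well, however heterogeneous the fitness is. Equivalently, if seven-vertex subgraphs with the same degree sequence are equiprobable, then so are those of every size. No statistic on six vertices can do the same: we construct a limit of fitness models and a network far from all of them that have identical six-vertex statistics.
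\end{abstract}
\maketitle

Hidden variables give one of the simplest explanations of the structure of real networks: each vertex carries a \emph{fitness}, and links form independently with a probability that depends on the fitness of their ends \cite{fitness}. Garlaschelli and Loffredo \cite{gl} tested this mechanism on the \emph{World Trade Web} (WTW). They took the fitness $x_i$ proportional to the \emph{Gross Domestic Product} (GDP) of country $i$, with the connection probability \cite{newman}
\be\label{f}
f(x_i,x_j)=\frac{x_ix_j}{1+x_ix_j},
\ee
where we have absorbed their free parameter into $x$. Under eq.~(\ref{f}), graphs with the same degree sequence are equiprobable. The model reproduced the degree distribution, the average nearest neighbour degree and the clustering coefficient, which are properties of first, second and third order. Later analyses confirmed that the degrees account for these properties of the WTW \cite{squartini}.

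This leaves open how many orders must be checked before the mechanism itself is established. It is known that uniform dense graphs with suitably interior degree sequences converge to eq.~(\ref{f}), also called the $\beta$-model \cite{cds,bh}. In the converse direction, Lauritzen \cite{lauritzen} characterized the bipartite (Rasch) version by equiprobability of submatrices of \emph{all} sizes, and the corresponding property of graphs is studied in ref.~\cite{lrs}. Tests of fit exist for this and related models \cite{csiszar,jin}, and subgraph counts have been used to estimate its parameters \cite{feng}. Characterizations by \emph{finitely many} subgraph counts are classical for constant \cite{cgw} and product-form \cite{cg} connection probabilities. Lov\'asz and Szegedy \cite{forcible} gave a general way of turning a polynomial identity into such counts. Applied to the identity $F=0$ below, it yields a statistic on eight vertices, but it says nothing about the least possible order.

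In this Letter we show that the least order is seven. The result is mathematical, and we analyse no data.

The WTW is dense, so we use the language of dense graph limits \cite{lovasz}. A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. We write $W_{ab}=W(a,b)$, $\bar W=1-W$, and $k_W(a)=\int W_{ab}\,db$ for the degree. The \emph{$n$-vertex sample} of $W$ is obtained by drawing $n$ independent uniform points and linking them independently with probabilities $W_{ab}$. We call it \emph{equiprobable} if labelled graphs with the same degree sequence have the same probability. The adjacency matrix of any finite network is a step graphon, so no independence is assumed of the network itself. A \emph{fitness kernel} is a graphon $P_{ab}=f(x_a,x_b)$ with any measurable $x:[0,1]\to(0,\infty)$. Distances are measured in the cut norm $\|U\|_\square=\sup_{S,T}|\int_{S\times T}U|$. Null sets are ignored throughout.

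A \emph{switch} replaces the links $ab,ce$ by $ae,cb$ and preserves all degrees \cite{maslov}. The difference between the probabilities of the two configurations is
\be\label{F}
F(a,c;b,e)=W_{ab}W_{ce}\bar W_{ae}\bar W_{cb}-W_{ae}W_{cb}\bar W_{ab}\bar W_{ce}.
\ee
We call $W$ \emph{balanced} if $F=0$ almost everywhere, as is the case for fitness kernels. Our statistic is
\be\label{G}
\Gamma(W)=\int\Big[\int F(a,c;b,e)\,W_{zb}\,db\,de\Big]^2da\,dc\,dz .
\ee
Expanding the square shows that it involves seven vertices. Consider a network of $N$ countries with degrees $k_i$, and let $n_{ij}$ and $n_{ijl}$ be the numbers of partners shared by two and by three countries (repeated indices allowed). Then
\be\label{Gfinite}
\Gamma=\frac1{N^7}\sum_{i,j,l}\big[(k_j-n_{ij})n_{il}-(k_i-n_{ij})n_{jl}+(k_i-k_j)n_{ijl}\big]^2 .
\ee
We prove three statements.

\medskip
\noindent(I) \emph{For a graphon $W$ the following are equivalent: (a) its seven-vertex sample is equiprobable; (b) $\Gamma(W)=0$; (c) $W$ is balanced; (d) $W$ is an $L^1$ limit of fitness kernels; (e) all its samples are equiprobable. If these hold and $0<W<1$, then $W$ is itself a fitness kernel.}

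\medskip
\noindent(II) \emph{There is a universal function $\omega$, with $\omega(t)\to0$ as $t\to0$, such that for every graphon or finite network $W$ and every fitness kernel $P$}
\be\label{cert}
\max\Big\{\frac{\Gamma(W)}{40},\frac\eta2\Big\}\le\|W-P\|_\square\le\omega(\Gamma(W))+2\sqrt\eta,
\qquad \eta=\|k_W-k_P\|_1 .
\ee

\noindent(III) \emph{There are step graphons $W_0$ and $W_1$ whose six-vertex samples have the same distribution, such that $W_0$ is a limit of fitness kernels and $W_1$ is at positive cut distance from the set of all fitness kernels.}
\medskip

It is easy to see why third order is not enough. Take any fitness kernel $P$, for instance the one built from the GDP, give each vertex two independent fair signs $\epsilon,\epsilon'$, and set
\[
W_{ab}=P_{ab}+\tfrac12\min(P_{ab},\bar P_{ab})\,u_{ab},\qquad u_{ab}=\epsilon_a\epsilon_b-\epsilon'_a\epsilon'_b .
\]
The average of $u_{ab}$ over the signs of either end is zero. So is the average of $u_{ab}u_{bc}u_{ca}$ over the signs of $b$ and $c$. Every vertex therefore has the same degree, nearest neighbour degree and clustering coefficient in $W$ as in $P$. Yet $W\ne P$, so by (I) and eq.~(\ref{stair}) below $W$ is not a limit of fitness kernels.

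We begin the proof of (I) with the direct implications. For a fitness kernel, the probability of a graph given the sampled points is $\prod_ix_i^{k_i}/\prod_{i<j}(1+x_ix_j)$. Sample probabilities are continuous in $L^1$, so (d) implies (e), which contains (a). Next, write $\Gamma$ as an integral over seven points of $F(a,c;b,e)$ times factors attached to pairs other than $ab,ae,cb,ce$. Insert $W+\bar W=1$ for every unused pair. Then $\Gamma$ becomes a signed sum of differences between the probabilities of two seven-vertex graphs related by a switch, so (a) implies (b).

The main step is that (b) implies (c). We prove it for a kernel $W:A\times B\to[0,1]$ that need not be symmetric, where $A$ and $B$ are subsets of $[0,1]$ with normalized measure. Denote its \emph{rows} by $W_a=W(a,\cdot)$ and its \emph{columns} by $W^b=W(\cdot,b)$. For functions $g,h$ with values in $[0,1]$ put
\be\label{R}
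\nu(g,h)=\int g\bar h,\qquad R(g,h)=\nu(h,g)\,g\bar h-\nu(g,h)\,h\bar g .
\ee
Then $\int F(a,c;b,e)\,de=R(W_a,W_c)(b)$. For fixed $a,c$, both $F$ and $R$ vanish exactly when $W_a\bar W_c$ and $W_c\bar W_a$ are proportional. Hence $W$ is balanced if and only if $R$ vanishes on almost all pairs of rows. For a graphon, $\Gamma=0$ says that
\be\label{cond}
\langle R(W_a,W_c),W_z\rangle=0,\qquad \langle R(W^b,W^e),W^w\rangle=0
\ee
for almost all triples of rows and of columns. These are the quasi-symmetry relations familiar from the Rasch model \cite{tjur}. We show that \emph{any kernel satisfying both relations in eq.~(\ref{cond}) is balanced}. Both the hypothesis and the conclusion are invariant under transposition and under $W\to\bar W$.

Let $X\subset L^2(B)$ be the support of the distribution of a random row, as in ref.~\cite{forcible}. Let $V$ be the closed span of $X$ and the constant $1$, and let $\Pi$ be the orthogonal projection onto $V$. By continuity, and because $\int R=0$,
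\be\label{perp}
\Pi R(g,h)=0\qquad\text{for all }g,h\in X .
\ee
Since $R(g,h)$ is a linear combination of $g$, $h$ and $gh$, it follows that
\be\label{crit}
gh\in V\quad\Longrightarrow\quad R(g,h)=0 .
\ee

We first remove a degeneracy. Say that $h$ \emph{dominates} $g$ if $g\bar h=0$, and that $g$ and $h$ are \emph{linked} if neither dominates the other, that is, if $\nu(g,h)$ and $\nu(h,g)$ are both positive. Suppose that $g,h\in X$ are linked and $r\in X$ dominates $g$. From $\langle R(g,h),\bar r\rangle=0$ we get $h\bar g\bar r=0$. Also $hg\bar r=0$, so $r$ dominates $h$. By complementation the same holds for being dominated. In particular, two elements of $X$ linked to a third are linked to each other.

Assume now that $W$ is not balanced, and choose $g,h\in X$ with $R(g,h)\neq0$. They are linked. Let $K$ be the set of $a$ for which $W_a$ is linked to $g$. It includes all rows near $g$ or $h$, so the restriction to $K\times B$ is not balanced. Any two rows in $K$ are linked, and each remaining row dominates all of them or is dominated by all of them. Let $L$ be the set of columns that are neither identically $0$ nor identically $1$ on $K$. Such a column equals $1$ on the dominating rows and $0$ on the dominated ones. Thus $W_a\bar W_c$ vanishes outside $L$ for $a,c\in K$, and $W^b\bar W^e$ vanishes outside $K$ for $b,e\in L$. The restriction to $K\times L$ therefore satisfies eq.~(\ref{cond}), is not balanced, and has the same values of $\nu$ up to normalization. Repeating the construction with rows and columns exchanged, we may assume that \emph{almost every two rows are linked, and so are almost every two columns}. We show that such a kernel is balanced, which gives a contradiction.

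Fix $g\in X$ linked to almost every row, and hence to itself. Let $X_0$ be the dense set of elements of $X$ linked to $g$. Define the self-adjoint operator $Mv=\Pi(gv)$ on $V$, which satisfies $0\le M\le1$. For $h\in X_0$ put $x(h)=\nu(h,g)/\nu(g,h)\in(0,\infty)$. With $x=x(h)$, eq.~(\ref{perp}) reads $(1-M+xM)h=xM1$, so
\be\label{res}
h=\phi_x(M)1,\qquad \phi_x(t)=\frac{xt}{1-t+xt}.
\ee
Thus $x(h)$ determines $h$, and $1$ is a cyclic vector for $M$. The spectral theorem gives a probability measure $\sigma$ on $[0,1]$ and a unitary map $v\mapsto\hat v$ from $V$ onto $L^2(\sigma)$. It sends $1$ to $1$, turns $M$ into multiplication by $t$, and sends $h$ to $\phi_{x(h)}$. The set $S=\operatorname{supp}\sigma\cap(0,1)$ is nonempty, since $\int t(1-t)\,d\sigma=\nu(g,g)>0$.

Take distinct $h,h'\in X_0$ with parameters $x\neq x'$. The identity $x'\phi_x\bar\phi_{x'}=x\phi_{x'}\bar\phi_x$ integrates to $x'\nu(h,h')=x\nu(h',h)>0$. Equation~(\ref{perp}) then becomes $(x-x')\Pi(hh')=xh'-x'h$. The functions $\phi_x,\phi_{x'}$ obey the same relation, so
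\be\label{prod}
\widehat{\Pi(hh')}=\phi_x\phi_{x'} .
\ee

The columns have corresponding objects $V',\Pi',M',\sigma',S'$, and we call $y_b$ the parameter of column $b$. Put $\psi_s(b)=\phi_{y_b}(s)$. The map $s\mapsto\psi_s$ is continuous from $[0,1]$ to $L^2(B)$, with $\psi_0=0$ and $\psi_1=1$. By the column version of eq.~(\ref{res}), every $v\in L^2(A)$ satisfies
\be\label{virt}
\int v(a)\,W_a\,da=\int\widehat{\Pi'v}(s)\,\psi_s\,d\sigma'(s).
\ee
A function is therefore orthogonal to almost all rows exactly when it is orthogonal to every $\psi_s$ with $s\in\operatorname{supp}\sigma'$. So \emph{$V$ is the closed span of $1$ and the $\psi_s$ with $s\in S'$}. Moreover $\psi_s=\lambda_sy/(1+\lambda_sy)$ with $\lambda_s=s/(1-s)$. For distinct $s,t\in(0,1)$ this gives
\be\label{pf}
\psi_s\psi_t=\alpha\psi_s+(1-\alpha)\psi_t,\qquad \alpha=\frac{\lambda_t}{\lambda_t-\lambda_s}\notin[0,1].
\ee
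There are now three cases.

In the \emph{first case}, some $h\in X_0$ lies outside the closed span of $1$ and $X_0\setminus\{h\}$. Choose $u$ orthogonal to that span with $\langle u,h\rangle=1$. The function $v(a)=\langle u,W_a\rangle$ belongs to $V'$ and is the indicator of $A_h=\{a:W_a=h\}$. This set has positive measure, since otherwise $u$ would be orthogonal to all of $X$. Every column is constant on $A_h$, so $v$ is an eigenvector of $M'$, with some eigenvalue $s$. Hence $\hat v$ is supported on $\{s\}$, and eq.~(\ref{virt}) gives $h=\psi_s$. As $h$ is not constant, $0<s<1$.

If instead $v$ is any function vanishing on $A_h$, then $\widehat{\Pi'v}(s)=0$. By eq.~(\ref{virt}), almost every row outside $A_h$ lies in the closed span of $1$ and the $\psi_t$ with $t\in S'\setminus\{s\}$. For such a row eq.~(\ref{pf}) gives $hW_a\in V$, so $R(W_a,h)=0$ by eq.~(\ref{crit}). This means that $W_a/\bar W_a$ is a constant multiple of $h/\bar h$, so $W$ is balanced.

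In the \emph{second case}, there is no such $h$, and $S'$ contains two points $s\ne t$. By eq.~(\ref{prod}), the operators $v\mapsto\Pi(hv)$ and $\phi_{x(h)}(M)$ agree on $1$ and on $X_0\setminus\{h\}$, and hence on all of $V$. So these operators commute with each other as $h$ ranges over $X_0$. It follows that
\[
Q(v_1,v_2,v_3,v_4)=\langle\Pi(v_1v_2),\Pi(v_3v_4)\rangle
\]
is symmetric in its four arguments on the linear span of $1$ and $X_0$. Approximating one argument at a time in $L^2$ extends the symmetry to all bounded elements of $V$.

Put $q=\psi_s^2-\Pi\psi_s^2$. For bounded $v\in V$,
\[
\langle q\psi_t,v\rangle=\int\psi_s^2\psi_tv-Q(\psi_s,\psi_s,\psi_t,v)=\int\psi_s^2\psi_tv-Q(\psi_s,\psi_t,\psi_s,v)=0,
\]
because $\psi_s\psi_t\in V$. Thus $q\psi_t$ is orthogonal to $V$, and eq.~(\ref{pf}) yields
\be\label{key}
\int\psi_t\,q^2=\langle q,\psi_t\psi_s^2\rangle=\langle q,\alpha\psi_s^2+(1-\alpha)\psi_s\psi_t\rangle=\alpha\int q^2 .
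\ee
Since $0\le\psi_t\le1$ and $\alpha\notin[0,1]$, this forces $q=0$. Together with eq.~(\ref{pf}), we obtain $\psi_sV\subset V$. So $V$ contains all polynomials in $\psi_s$, and therefore all square-integrable functions of $y_b$. Every row lies in the closed span of $1$ and the $\psi$'s, and so is a function of $y_b$. Products of rows thus lie in $V$, and $W$ is balanced by eq.~(\ref{crit}).

These two cases cover $|S'|\ge2$, and by transposition $|S|\ge2$. In the \emph{third case}, $|S'|=1$ and $S=\{t\}$. Then $\dim V\le2$, so $\sigma$ has at most one atom besides $t$. Replacing $W$ by $\bar W$ if necessary, we may assume $\operatorname{supp}\sigma\subset\{0,t\}$. Let $\xi\in V$ correspond to the indicator of $\{t\}$. By eq.~(\ref{res}) every row is a multiple of $\xi$, and $g=t\xi$. From $M(1-\xi)=0$ we get $\int g(1-\xi)^2=0$, so $\xi$ takes only the values $0$ and $1$. Products of rows again lie in $V$. This completes the proof that (b) implies (c).

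We next show that the degrees determine a balanced graphon in a stable way. \emph{If $W$ is balanced and $P$ is a fitness kernel, then}
\be\label{stair}
\|W-P\|_1\le2\sqrt\eta,\qquad\eta=\|k_W-k_P\|_1 .
\ee
Let $\Delta=W-P$ and $E_a=\{b:\Delta_{ab}>0\}$. If $b\in E_a\setminus E_c$ and $e\in E_c\setminus E_a$, then
\[
W_{ab}W_{ce}\bar W_{ae}\bar W_{cb}>P_{ab}P_{ce}\bar P_{ae}\bar P_{cb}=P_{ae}P_{cb}\bar P_{ab}\bar P_{ce}\ge W_{ae}W_{cb}\bar W_{ab}\bar W_{ce},
\]
so $F>0$. Hence, for almost every pair $a,c$, one of $E_a,E_c$ contains the other.

Divide $[0,1]$ into sets $A_1,\dots,A_n$ of equal measure, in order of decreasing $|E_a|$. For $1\le i<n$ let $U_i=A_1\cup\dots\cup A_i$, and let $T_i$ be the set of $b$ such that $\Delta_{ab}>0$ for almost all $a\in U_i$. Then $\Delta>0$ on $U_i\times T_i$, and by nestedness $\Delta\le0$ on $U_i^c\times T_i^c$. The integral of $|\Delta|$ over these two rectangles equals
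\[
\int_{U_i}(k_W-k_P)-\int_{T_i^c}(k_W-k_P)\le\eta .
\]
Set $T_0=[0,1]$ and $T_n=\emptyset$. The part of the square not covered by any of the rectangles lies in $\bigcup_iA_i\times(T_{i-1}\setminus T_i)$, which has area $1/n$. Therefore $\|\Delta\|_1\le(n-1)\eta+1/n$. Taking $n=\lceil\eta^{-1/2}\rceil$, or $n\to\infty$ if $\eta=0$, proves eq.~(\ref{stair}).

To deduce (d) from (c), it remains to find fitness kernels with nearly the right degrees. For $\lambda>0$, consider the functional on $L^2[0,1]$
\[
J(\theta)=\frac12\iint\big[\ln(1+e^{\theta_a+\theta_b})-W_{ab}(\theta_a+\theta_b)\big]\,da\,db+\frac\lambda2\|\theta\|_2^2 .
\]
It is continuous and convex and its integrand is nonnegative, so it has a minimizer. For $x=e^\theta$, stationarity gives $k_W-k_P=\lambda\theta$. Also $J(\theta)\le J(0)$ gives $\lambda\|\theta\|_2^2\le\ln2$. Hence $\eta\le\sqrt{\lambda\ln2}$, and letting $\lambda\to0$ in eq.~(\ref{stair}) proves (d). Finally, if $0<W<1$, then $F=0$ says that $W_{ab}/\bar W_{ab}=u_av_b$ for some positive functions $u,v$. By symmetry this equals $x_ax_b$ with $x=\sqrt{uv}$. Statement (I) is proved.

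Statement (II) now follows from two standard facts \cite{lovasz}. The \emph{counting lemma} says that the integral of a product of $j$ factors $W$ or $\bar W$, on distinct pairs of points, changes by at most $j\|W-W'\|_\square$ when $W$ is replaced by $W'$. \emph{Compactness} says that every sequence of graphons has a subsequence that converges in cut norm after measure-preserving relabellings.

Since $\Gamma$ consists of four integrals of ten factors each, $|\Gamma(W)-\Gamma(W')|\le40\|W-W'\|_\square$. With $\Gamma(P)=0$ and $\|k_W-k_{W'}\|_1\le2\|W-W'\|_\square$, this gives the lower bound in eq.~(\ref{cert}). For the upper bound, let $\rho(t)$ be the supremum, over graphons with $\Gamma\le t$, of the cut-norm distance to the set of balanced graphons. By compactness, continuity of $\Gamma$ and (I), $\rho(t)\to0$ as $t\to0$. Approximating $W$ by balanced graphons and applying eq.~(\ref{stair}) to them gives
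\[
\|W-P\|_\square\le\rho+2\sqrt{\eta+2\rho},\qquad \rho=\rho(\Gamma(W)).
\]
This proves (II) with $\omega=\rho+2\sqrt{2\rho}$.

We now turn to (III). We work with rectangular kernels having finitely many types of rows and columns, with nonnegative masses that need not be normalized. Let $H$ be a binary matrix with $p$ rows and $q$ columns, where $p+q\le6$ and $p$ or $q$ may be zero. Define
\[
m_W(H)=\int\prod_{i,j}W(a_i,b_j)^{H_{ij}}\,\bar W(a_i,b_j)^{1-H_{ij}}\prod_i da_i\prod_jdb_j .
\]
Following the composition of split graphs \cite{tysh}, we \emph{stack} two kernels as
\[
Z\circ Z'=\begin{pmatrix}Z&1\\0&Z'\end{pmatrix}.
\]
In a stack, $F$ vanishes unless all four points belong to the same diagonal block. So a stack is balanced exactly when both of its blocks are.

The first ingredient is an unbalanced kernel that passes every equiprobability test of order six. Let $Z=D\circ\bar D$, where
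\be\label{ex}
D=\begin{pmatrix}1&1/2\\1/2&1/4\end{pmatrix},\qquad
\text{row masses }(\mu_1,\mu_2)=(\tfrac13,\tfrac23),\quad\text{column masses }(\kappa_1,\kappa_2)=(\tfrac15,\tfrac45).
\ee
It is not balanced, since $F(1,2;1,2)=1/16$ in $D$. We claim that \emph{$m_Z(H)$ depends only on the row and column sums of $H$}. Matrices with the same sums are connected by switches \cite{ryser}, so it suffices to consider one switch, on rows $a,c$ and columns $b,e$. It changes $m_Z$ by the integral of $F$ times the factors of the other entries. If $p=2$ or $q=2$, this integral vanishes, because $F$ is antisymmetric in $b,e$ and in $a,c$.

If $p=q=3$, call the third row $z$ and the third column $w$. After antisymmetrization the change is a multiple of
\[
\int F(a,c;b,e)\,(Z_{zb}-Z_{ze})(Z_{aw}-Z_{cw})\,\pi(Z_{zw}),\qquad\pi(t)=t\ \text{ or }\ 1-t .
\]
The integrand vanishes unless all six points are in the same diagonal block. Passing from $D$ to $\bar D$ reverses the signs of $F$ and of both differences, and replaces $\pi$ by $1-\pi$. The sum over the two blocks is therefore proportional to
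\[
\sum_{z,w}\mu_z\kappa_w(D_{z1}-D_{z2})(D_{1w}-D_{2w})(1-2D_{zw})=-\frac1{60}+\frac1{60}=0,
\]
which proves the claim.

The second ingredient upgrades this to exact agreement with a balanced kernel. On real functions of the matrices $H$, invariant under permutations of rows and of columns, define
\[
(m\star m')(H)=\sum_{I,J}m(H_{I,J})\,m'(H_{I^c,J^c}).
\]
The sum is over sets $I$ of rows and $J$ of columns such that $H=1$ on $I\times J^c$ and $H=0$ on $I^c\times J$. This product is associative, its unit $1$ is the indicator of the empty matrix, and $m_{Z\circ Z'}=m_Z\star m_{Z'}$. The functions vanishing on the empty matrix form an ideal $\mathcal N$ with $\mathcal N^7=0$. Thus $1+\mathcal N$ is a simply connected nilpotent Lie group, on which $\ln$ is a polynomial inverse of $\exp$.

Let $\mathcal S$ be the semigroup of all $m_W$ with $W$ balanced, and let $\mathcal G$ be the group it generates. Scaling the masses to zero joins each element of $\mathcal S$ to $1$ within $\mathcal S$, so $\mathcal G$ is path-connected. By Yamabe's theorem \cite{yamabe}, a path-connected subgroup of a Lie group is a connected Lie subgroup. In a simply connected nilpotent group, such a subgroup is the exponential of its Lie algebra \cite{corwin}. Hence $\mathcal G=\exp\mathfrak g$ for a linear subspace $\mathfrak g\subset\mathcal N$.

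We show that $m_Z\in\mathcal G$. Let $\ell$ be a linear functional vanishing on $\mathfrak g$. For any kernel $W$, the number $\ell(\ln m_W)$ is a fixed linear combination of products $m_W(H_1)\cdots m_W(H_j)$ of total size at most six. Each product is the sum of $m_W(H)$ over all $H$ having diagonal blocks $H_1,\dots,H_j$. Therefore
\[
\ell(\ln m_W)=\sum_Hc_H\,m_W(H),
\]
with coefficients that we may take invariant under permutations. This expression vanishes for the balanced kernels $W_{ij}=f(x_i,y_j)$ with $p$ row types and $q$ column types. Extracting the coefficient of the product of all $p+q$ masses gives
\[
\sum_{H\text{ of size }p\times q}c_H\prod_ix_i^{r_i(H)}\prod_jy_j^{s_j(H)}=0\qquad\text{for all }x_i,y_j>0,
\]
where $r_i$ and $s_j$ are the row and column sums. So the $c_H$ sum to zero on each class of matrices with given sums. By the claim above, $\ell(\ln m_Z)=0$. Since $\ell$ was arbitrary, $\ln m_Z\in\mathfrak g$.

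Moreover $\mathcal G=\mathcal S^{-1}\star\mathcal S$, by a classical argument for nilpotent groups \cite{neumann} that we recall. Given $u_0,v_0\in\mathcal S$, set $u_{n+1}=u_n\star v_n$ and $v_{n+1}=v_n\star u_n$. The difference $u_{n+1}-v_{n+1}$ is the commutator of $u_n-v_n$ and $v_n-1$. By induction $u_n-v_n\in\mathcal N^{n+1}$, so $u_6=v_6$. These two words in $u_0,v_0$ end in different letters, which shows that $u_0\star v_0^{-1}\in\mathcal S^{-1}\star\mathcal S$. Hence $\mathcal S^{-1}\star\mathcal S$ is a group, and it equals $\mathcal G$. We conclude that there are balanced kernels $Z'$ and $Z''$ with
\be\label{match}
m_{Z'\circ Z}=m_{Z''},
\ee
although $Z'\circ Z$ is not balanced.

Finally, we turn each of these two kernels into a graphon. Its rows form a fully connected \emph{core}, its columns form a \emph{periphery} without internal links, and the kernel gives the probabilities of links between the two. We normalize by the total mass, which is the same for both. The six-vertex sample is determined by $m$, so by eq.~(\ref{match}) the two graphons have the same one. In such a graphon, a nonzero term of $F$ requires $\{a,c\}$ to be on one side and $\{b,e\}$ on the other. So the graphon is balanced exactly when the kernel is. Let $W_0$ come from $Z''$ and $W_1$ from $Z'\circ Z$. By (I), $W_0$ is a limit of fitness kernels and $\Gamma(W_1)>0$. By (II), $W_1$ is at distance at least $\Gamma(W_1)/40$ from every fitness kernel. This proves (III).

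Together, these results say what a complete test of the GDP hypothesis requires. One checks that the degrees follow the GDP, as in ref.~\cite{gl}, and that the single number in eq.~(\ref{Gfinite}) is small. By eq.~(\ref{cert}) and the counting lemma, the density of every fixed motif is then close to its predicted value, with no restriction on the spread of the fitness. Both checks are also necessary. A network actually drawn from eq.~(\ref{f}) has expected $\Gamma$ at most $21/N$, whatever the fitness values. Indeed, terms with seven distinct vertices have mean zero, while the others form a fraction at most $21/N$ of the total and are bounded by $1$. By (III), on the other hand, a sequence of networks drawn from fitness models can share all limiting motif frequencies up to six vertices with a sequence that stays away from every such model.

The argument also reduces the hypothesis of ref.~\cite{lauritzen} to a finite one. An infinite exchangeable graph or matrix is a mixture of kernels. The means of $\Gamma$ and of its transposed version are combinations of switch differences, and both quantities are nonnegative. So equiprobability on seven vertices, or on $3\times4$ and $4\times3$ submatrices, makes almost every kernel in the mixture balanced, and hence implies equiprobability at every size.

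Some points remain open. The function $\omega$ comes from compactness and is not explicit, and the bounds are informative only for dense networks. The graphons in (III) take the values $0$ and $1$, and we have not decided whether six vertices suffice when all probabilities lie strictly between them. Evaluating $\Gamma$ on trade data, to see how far geography and trade agreements move the WTW from a pure fitness model, is the natural next step.

\end{document}
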